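# The horseshoe posterior is exactly minimax: sharp constants for polynomial-tailed shrinkage priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song (2020) showed that a global–local prior with tails $|x|^{-\alpha}$ contracts with nearly the minimax constant when $\alpha$ is close to 1, and conjectured that this restriction is necessary. We determine the exact constant for every $\alpha>1$ and every $\ell_q$ loss, $1\le q\le2$, with unknown sparsity and unbounded signals. With an ordinary fixed hyperprior, the posterior is exactly minimax if and only if $\alpha\le1+q/2$. In particular, the standard half-Cauchy horseshoe is exactly minimax in $\ell_2$. With the best hyperprior, the boundary is $\alpha\le1+q$. We also prove sharp contraction in regression with Gaussian design.

## 1. Setting and previous results

We observe $Y=\theta^*+Z$, where $Z\sim N(0,I_n)$ and $\theta^*$ belongs to the set $\Theta_s$ of vectors with at most $s$ nonzero entries. Throughout, $1\le s=o(n)$, $q\in[1,2]$ is fixed, and
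$$L=\log(n/s),\qquad t=\sqrt{2L}.$$
The minimax risk for the loss $\|\cdot\|_q^q$ is $(1+o(1))st^q$ [1, 2].

The prior is $\theta_i=\tau\xi_i$, where the $\xi_i$ are i.i.d. with density $g$ and $\tau$ has a hyperprior $H$. We write $\pi_\tau(x)=\tau^{-1}g(x/\tau)$. The tail exponent of $g$ is $\alpha=1+\gamma$, with $\gamma>0$.

Let $\mathbb P$ be the joint law of the data under $\theta^*$ and a draw $(\theta,\tau)$ from the posterior. Thus $\mathbb P(\cdot)=E_{\theta^*}\Pi(\cdot\mid Y)$. Put
$$\mathcal L=\frac{\|\theta-\theta^*\|_q^q}{st^q}.$$

**Definition.** The posterior has *exact constant* $K\le\infty$ if

- $\sup_{\Theta_s}\mathbb E(\mathcal L-K)_+\to0$, when $K<\infty$; and
- $\sup_{\Theta_s}\mathbb P(\mathcal L>k)\to1$ for every $k<K$.

This identifies the contraction radius and also gives $\sup_{\Theta_s}\mathbb E\mathcal L\to K$. *Exactly minimax* means $K=1$.

**Previous results.**

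- Song [3, Theorem 2.1] obtains the $\ell_2$ radius $(\sqrt{2+\omega}+\sqrt\omega)\sqrt{sL}$, and an $\ell_1$ analogue, when $\alpha<1+\omega/2$ and $\tau$ is tuned using $s$. For each fixed $\alpha$, this bound exceeds the minimax constant. The adaptive version, Theorem 3.1, also needs $\|\theta^*\|_\infty\le(n/s)^{\omega/(5\alpha)}$. Song conjectures that $\alpha\approx1$ is necessary and that the results extend to Gaussian designs.
- With $\tau$ tuned using $s$, the horseshoe attains the minimax order [4], and posterior *means* of horseshoe-type priors attain the exact $\ell_2$ constant [5].
- With unknown $s$, van der Pas, Szabó and van der Vaart [6] obtain the squared radius $M_ns\log n$, for any $M_n\to\infty$, for the horseshoe with $\tau\in[1/n,1]$. Near-minimax rates for wider classes are in [7].
- Spike-and-slab posteriors attain the minimax order adaptively, with unspecified constants [8]. Their empirical Bayes versions are sensitive to the tail of the slab [9].
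- Banerjee, Castillo and Villers [10] obtain sharp *multiple testing* results for the empirical Bayes horseshoe, including precise concentration of the estimate of $\tau$.
- Adaptive exact constants are known for point estimators such as FDR thresholding [11] and SLOPE [12].

I could not consult the preprint [13], whose title concerns oracle-calibrated priors. The novelty claimed below concerns unknown sparsity.

## 2. New results

We use the following conditions. The first is Song's tail condition.

**(Tail)** $c_1|x|^{-\alpha}\le g(x)\le c_2|x|^{-\alpha}$ for $|x|\ge M$.

**(Shape)** $g$ is even, positive, and $C^1$ on $(0,\infty)$. The function $\rho(x)=-xg'(x)/g(x)$ is nonnegative and nondecreasing there, and $\rho(\infty)=\alpha$.

**(Hyper)** $H$ has a positive $C^1$ density $h$ on $(0,\infty)$, independent of $n$. The function $\tau h'(\tau)/h(\tau)$ is bounded, and $h(\tau)\asymp\tau^{a-1}$ on $(0,1]$ for some $a>0$.

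The half-Cauchy law satisfies (Hyper). The monotonicity of $\rho$ says that $\log|\xi|$ has a log-concave density. This property holds for normal and half-Cauchy variables and is preserved under independent products. Hence the horseshoe [14] and the horseshoe+ satisfy (Shape) with $\gamma=1$. Student's law with $\gamma$ degrees of freedom satisfies it too. The horseshoe and Student densities also satisfy (Tail).

**Theorem 1 (fixed hyperprior).** Assume (Shape), (Hyper) and $s\to\infty$. The posterior has exact constant
$$K=\begin{cases}\max\{1,\ \gamma/(q-\gamma)\},&\gamma<q,\\ \infty,&\gamma\ge q.\end{cases}$$

**Corollary.** Let $\theta_i\mid\lambda_i,\tau\sim N(0,\lambda_i^2\tau^2)$, where $\tau$ and the $\lambda_i$ are independent standard half-Cauchy variables. If $s\to\infty$ and $s=o(n)$, then for every $\epsilon>0$,
$$\sup_{\theta^*\in\Theta_s}E_{\theta^*}\Pi\big(\|\theta-\theta^*\|^2>(2+\epsilon)s\log(n/s)\mid Y\big)\to0.$$
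By Jensen's inequality and the minimax bound, the posterior mean has maximal risk $(2+o(1))s\log(n/s)$. In $\ell_1$, this posterior does not attain the minimax order.

For the next two theorems, put
$$r=\min(q,\gamma),\qquad \beta=\gamma/r=\max(1,\gamma/q),\qquad \psi(x)=x\,e^{-(\log(1/x))^{2/3}}.$$

**Theorem 2 (best hyperprior).**

(a) Assume either (Shape), or (Tail) and $\tau\le1$. For any sequence of hyperpriors, even one depending on $s$ or on the data, $\sup_{\Theta_s}\mathbb P(\mathcal L>k)\to1$ for every $k<\beta^{q/2}$.

(b) Assume (Tail), and let $\tau=\psi(B)^{1/r}$ with $B\sim\mathrm{Beta}(1,n)$. For every sequence $1\le s=o(n)$, the posterior has exact constant $\beta^{q/2}$.

Song's necessity conjecture is therefore false. The ranges of exact minimaxity are:

| Loss | Fixed hyperprior | Best hyperprior |
|---|---|---|
| $\ell_2$ | $1<\alpha\le2$ | $1<\alpha\le3$ |
| $\ell_1$ | $1<\alpha\le3/2$ | $1<\alpha\le2$ |

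For $\alpha\le2$, the prior in (b) does not depend on $q$. It is then exactly minimax for all $q\in[1,2]$ at once.

**Theorem 3 (regression).** Let $Y=X\theta^*+Z\in\mathbb R^m$, where $X$ has i.i.d. $N(0,1/m)$ entries and is independent of $Z\sim N(0,I_m)$. Assume (Tail) and
$$\zeta:=sL/m+(\log L)/L\to0.$$
Let $\tau=B^{(1+\omega_n)/r}$ with $B\sim\mathrm{Beta}(1,n)$, where $\omega_n\to\omega\in[0,\infty)$ and $\omega_n/\zeta\to\infty$. Then
$$\sup_{\Theta_s}\mathbb P(\mathcal L>k)\to0\qquad\text{for every }k>\{(1+\omega)\beta\}^{q/2}.$$

A fixed $\omega_n=\omega>0$ requires no information on $s$. Given any $\bar s=o(n)$ with $\bar s\log(n/\bar s)=o(m)$, the choice $\omega_n=\zeta(\bar s)^{1/2}\to0$ works for all $s\le\bar s$. For $q=2$ and $\alpha\le3$, the squared radius is then $(2+o(1))s\log(n/s)$. This matches the minimax value that Su and Candès [12] established for $s\log n=o(m)$.

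**Methods.** The main step is a scaling identity, in the spirit of Stein's integration by parts. It charges the loss on the zero coordinates to the signals that escape shrinkage. The underlying balance in the score for $\tau$ appears in [6, 10]. The Beta hyperprior and the tests over enlarged supports are adapted from [3]. We also use the standard method of tests and evidence lower bounds [15].

## 3. Preliminaries

Fix a set $S$ of exactly $s$ indices containing the support of $\theta^*$. Call its elements *signals* and the other indices *nulls*. All estimates are uniform in $\theta^*$. Constants $c,C$ may depend on fixed small parameters $\epsilon,\eta$, but the constants implicit in $O(\eta)$ and $O(\sqrt\epsilon)$ do not. "With high probability" means with probability tending to one.

Let $\phi$ be the standard normal density, let $Z_0\sim N(0,1)$, and put
$$\ell_\tau(y)=\int e^{yx-x^2/2}\pi_\tau(x)\,dx,\qquad v_q(\tau)=E(1\wedge|\tau\xi|^q).$$

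Let $\bar\pi_i$ and $\bar\ell_i$ be the averages of $\pi_\tau$ and $\ell_\tau$ under $\Pi(d\tau\mid Y_{-i})$. The posterior of $\theta_i$ is the one-dimensional posterior for the observation $Y_i$ and the prior $\bar\pi_i$. For a null $i$, the density of $(Y_i,\theta_i)$ under $\mathbb P(\cdot\mid Y_{-i})$ is therefore
$$(y,x)\mapsto\phi(y-x)\,\bar\pi_i(x)/\bar\ell_i(y).\tag{1}$$

In the rest of this section, assume (Shape). We use three facts.

**Regular variation.** The density $g$ is regularly varying with index $-\alpha$. By Karamata's theorem, as $x\to\infty$ and $\tau\to0$,
$$g(x)=x^{-\alpha+o(1)},\qquad P(|\xi|>x)\sim 2xg(x)/\gamma,\qquad v_2(\tau)=\tau^{\min(\gamma,2)+o(1)}.$$

**Monotone likelihood ratios.** For $\tau<\tau'$, the ratio $\pi_{\tau'}(x)/\pi_\tau(x)$ is nondecreasing in $|x|$, with limit $(\tau'/\tau)^\gamma$. Given $Y_i=y$ and $\tau$, the density of $|\theta_i|$ is proportional to $\cosh(yx)e^{-x^2/2}\pi_\tau(x)$. So $|\theta_i|$ is stochastically nondecreasing in both $|y|$ and $\tau$. Taking the posterior mean of $\pi_{\tau'}/\pi_\tau$ shows that
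$$\ell_{\tau'}(y)/\ell_\tau(y)\ \text{ is nondecreasing in }|y|\text{ and tends to }(\tau'/\tau)^\gamma.\tag{2}$$

**Likelihood bounds.** We have $\ell_\tau(0)\le1$ and
$$1-v_2(\tau)\le\ell_\tau(y)\le1+v_2(\tau)e^{y^2/2},\qquad \ell_\tau(y)\ge c\,e^{y^2/2}\pi_\tau(|y|+1).\tag{3}$$
The first pair follows by integrating
$$-(1\wedge x^2)\le\cosh(yx)e^{-x^2/2}-1\le(1\wedge x^2)e^{y^2/2}.$$
The last bound follows by integrating over $[|y|,|y|+1]$.

**Lemma 1.** Let $p$ be any mixture of the densities $\pi_\tau$. Consider the posterior of $\theta\sim p$ given one observation $y\sim N(\theta,1)$. The following hold uniformly in $p$.

(a) For $0<\delta\le1/2$, $E[(\theta-y)^2\,1\{|\theta|>\delta\}\mid y]\le C\log(1/\delta)$. In particular, $E[\theta^2\mid y]\le C(1+y^2)$.

(b) If $|y|\le T'$ and $|x|\ge T'+1$, the posterior density at $x$ is at most $e^{-(|x|-T'-1)^2/2}P(|\theta|>T'\mid y)$.

*Proof.* On $(0,\infty)$, $p$ is nonincreasing and $x^\alpha p(x)$ is nondecreasing.

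For (a), take $y\ge0$. The normalizing integral is at least $c\,p(y+1)$. For $|x|>\delta$,
$$\frac{p(x)}{p(y+1)}\le\max\Big(1,\frac{y+1}{|x|}\Big)^\alpha\le\Big(\frac{2+|x-y|}\delta\Big)^\alpha.$$
Thus $E[\exp\{(\theta-y)^2\,1\{|\theta|>\delta\}/4\}\mid y]\le C\delta^{-\alpha}$. Apply Jensen's inequality.

For (b), take $x\ge T'+1$ and $x'\in[T',T'+1]$. The ratio of the posterior densities at $x$ and $x'$ is at most $e^{-(x-x')^2/2}$. Integrate over $x'$. Negative $x$ is symmetric. ∎

**Lemma 2.** Assume also (Hyper) and $\gamma\le2$, and fix $\epsilon>0$. There are $c,u_0>0$ such that the following holds for all $n$ and all $Y$. If $u=|Y_i|\ge u_0$, and $k=\#\{j:|Y_j|\ge u\}$ satisfies $u^2\ge2(1+\epsilon)\log(n/k)$, then
$$\Pi(|\theta_i|\le1\mid Y)\le e^{-cu^2}.$$

*Proof.* In this proof, asymptotics are as $u\to\infty$. Define $\eta$ by $1-3\eta=(1+\epsilon)^{-1}$, and put $\tau_j^\gamma=e^{-(1-j\eta)u^2/2}$ for $j=1,2$. Since $n\le ke^{(1-3\eta)u^2/2}$, we have $nv_2(\tau_2)\le k$ for large $u$.

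For $\tau\le\tau_1$ and $\tau'\in[\tau_2/2,\tau_2]$, (2) and (3) give
$$\prod_j\frac{\ell_{\tau'}(Y_j)}{\ell_\tau(Y_j)}\ge\Big(\frac{\ell_{\tau'}(u)}{\ell_\tau(u)}\Big)^k(1-v_2(\tau_2))^n\ge e^{k(\eta/2-o(1))u^2}.$$
Since $H(0,\tau_1]\le CH[\tau_2/2,\tau_2]$, it follows that $\Pi(\tau\le\tau_1\mid Y)\le e^{-\eta u^2/3}$.

For $\tau>\tau_1$, stochastic monotonicity and (3) give
$$\Pi(|\theta_i|\le1\mid Y,\tau)\le e^u/\ell_{\tau_1}(u)\le e^{-\eta u^2/3}.\qquad∎$$

## 4. The upper bound in Theorem 1

Let $\gamma<q$ and $\kappa=\gamma/(q-\gamma)$. Fix $\epsilon>0$ and put
$$T'=(1+\epsilon)t,\qquad T=(1+2\epsilon)t,\qquad\delta=t^{-2}.$$
Define
$$f_i=\begin{cases}1\wedge(|\theta_i|/\delta-1)_+,&i\in S,\\ 1\wedge(|\theta_i|/T)^q,&i\notin S,\end{cases}$$
$$A=\sum_{i\in S}f_i,\qquad N=\sum_{i\notin S}f_i,\qquad N'=\sum_{i\notin S}(|\theta_i|/T)^q\,1\{|\theta_i|>T\}.$$
Here $A\in[0,s]$ is a smoothed count of the signals that escape shrinkage. We will show that $N\le\kappa A$ up to an error of mean $o(s)$.

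**Step 1: two remainder bounds.** Suppose $|Y_i|$ is the $j$th largest among the signals. Then the count $k$ in Lemma 2 is at least $j$. Either that lemma applies, or $Y_i^2\le\max\{u_0^2,\,2(1+\epsilon)\log(n/j)\}$. In both cases,
$$(Y_i^2-T^2)_+\,\Pi(|\theta_i|\le1\mid Y)\le C+2(1+\epsilon)\log(s/j).$$
Since $\sum_{j\le s}\log(s/j)\le s$,
$$\mathbb E\sum_{i\in S}(Y_i^2-T^2)_+\,1\{|\theta_i|\le1\}\le Cs.\tag{4}$$

For a null $i$, use Lemma 1(b) when $|Y_i|\le T'$ and Lemma 1(a) otherwise. We have $1\{|\theta_i|>T'\}\le Cf_i$ and $nE[1+Z_0^2;|Z_0|>T']=o(s)$. Hence
$$\mathbb EN'\le o(1)\,\mathbb EN+o(s).\tag{5}$$

**Step 2: a sign inequality.** Put $U_i=\theta_i(Y_i-\theta_i)$. For every null $i$,
$$\mathbb E[U_i\mid\theta,\tau,Y_{-i}]\le0.\tag{6}$$
Indeed, as a function of $Y_i=y$, the joint density under $\mathbb P$ is proportional to $\phi(y-\theta_i)/\bar\ell_i(y)$. The function $\bar\ell_i$ is a positive mixture of hyperbolic cosines, so it is even and nondecreasing in $|y|$. If $\theta_i>0$, the point $\theta_i+z$ therefore has no more density than $\theta_i-z$, for each $z>0$. The case $\theta_i<0$ is symmetric.

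**Step 3: the scaling identity.** Fix $Y$. On each orthant, use the coordinates $x_0=\log\tau$ and $x_i=\log|\theta_i|$, with derivatives $\partial_0$ and $\partial_i$. The posterior density in these coordinates is
$$p\propto\tau h(\tau)\prod_i\phi(Y_i-\theta_i)\frac{|\theta_i|}\tau\,g(\theta_i/\tau).$$
Writing $\rho_i=\rho(|\theta_i|/\tau)$ and $b=1+\tau h'(\tau)/h(\tau)$, we have
$$\partial_0\log p=b+\sum_i(\rho_i-1),\qquad\partial_i\log p=U_i+1-\rho_i.$$
These scores are integrable, by Lemma 1(a) and the boundedness of $b$ and $\rho$. Thus $\int\partial_j(Fp)=0$ for every bounded Lipschitz $F$.

Set
$$D=(q-\gamma)N-\gamma A,\qquad\Psi=1\wedge(D_+/\sqrt s).$$
Take $F=\Psi$ for $j=0$ and $F=(1-f_i)\Psi$ for $j=i$. Summing over $j$ and averaging over $Y$ gives
$$\mathbb E\Big[\Psi\Big\{b+\sum_i\big((\rho_i-1)f_i-\partial_if_i\big)+\sum_i(1-f_i)U_i\Big\}+\sum_i(1-f_i)\partial_i\Psi\Big]=0.\tag{7}$$

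We bound the terms of (7) from above.

- For signals, $\partial_if_i\ge0$. For nulls, $\partial_if_i=qf_i-q1\{|\theta_i|>T\}$ almost everywhere. Since $\rho_i-1\le\gamma$, the first sum is at most $-D+qN'$.
- For nulls, (6) gives $\mathbb E[\Psi(1-f_i)U_i]\le0$.
- For signals, $(1-f_i)U_i\le2\delta|Y_i|1\{|\theta_i|\le1\}$. By (4), these terms contribute at most $C\delta st=o(s)$.
- For signals, $\partial_i\Psi\le0$. So the last sum is at most $s^{-1/2}\,1\{0<D<\sqrt s\}\,q(q-\gamma)N\le q(1+\gamma\sqrt s)$.

Since $D_+\le\Psi D+\sqrt s$ and $s\to\infty$, we obtain
$$\mathbb ED_+\le q\,\mathbb EN'+o(s).$$
Combining this with (5) and $(q-\gamma)N\le D_++\gamma s$ yields
$$\mathbb ED_+=o(s),\qquad\mathbb EN'=o(s).\tag{8}$$

**Step 4: adding the losses.** The loss on the nulls is at most
$$T^q(N+N')\le T^q\big\{\kappa A+D_+/(q-\gamma)+N'\big\}.$$

For a signal, split the loss with weights $1-f_i$ and $f_i$. If $f_i<1$, then $|\theta_i|\le1$, and
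$$|\theta_i-\theta_i^*|^q\le(1+\epsilon)\{T^q+(Y_i^2-T^2)_+\}+C(1+|Z_i|^q).$$
If $f_i>0$, then $|\theta_i|>\delta$, and we use $|\theta_i-\theta_i^*|^q\le2|\theta_i-Y_i|^q+2|Z_i|^q$. By (4) and Lemma 1(a), the loss on the signals is at most $(1+\epsilon)T^q(s-A)$ plus a nonnegative remainder of mean $O(s\log t)$.

Together with (8), this gives
$$\mathcal L\le(1+\epsilon)(1+2\epsilon)^q\,\frac{(s-A)+\kappa A}{s}+R,\qquad R\ge0,\quad\mathbb ER\to0.$$
The fraction is at most $\max(1,\kappa)$. Letting $\epsilon\downarrow0$ proves the upper bound. ∎

## 5. Lower bounds

### 5.1 Proof of Theorem 2(a)

We use only the conditional law of $\theta$ given $(Y,\tau)$, so the choice of hyperprior plays no role. Under either assumption, $g(x)=|x|^{-\alpha+o(1)}$. Take $M\ge1$ as in (Tail), or $M=1$ under (Shape).

Fix a small $\epsilon>0$. Let all $s$ signals equal $(1-2\epsilon)\sqrt\beta\,t$, and put $\tau_0=e^{-(1-\epsilon)L/r}$.

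*Case $\tau\ge\tau_0$.* For $|y|\le1$ and $\tau_0\le\tau\le1$,
$$E[1\wedge|\theta_i|^q\mid Y_i=y,\tau]\ge c\int_0^{2M}(1\wedge x^q)\pi_\tau(x)\,dx\ge\tau_0^{r+o(1)}.$$
For the last bound, integrate over $[M\tau,2M\tau]$ if $r=q$, and over $[M,2M]$ if $r=\gamma$. Under (Shape), stochastic monotonicity extends the bound to $\tau>1$.

With high probability, at least $n/2$ nulls have $|Y_i|\le1$. Given such data and any $\tau\ge\tau_0$, the sum $\sum_{i\notin S}1\wedge|\theta_i|^q$ has independent terms in $[0,1]$ and mean at least $se^{\epsilon L-o(L)}\gg st^q$. By Chebyshev's inequality, $\mathbb P(\mathcal L\le k,\ \tau\ge\tau_0)\to0$ for every fixed $k$.

*Case $\tau<\tau_0$.* For $|y|\le(1-\epsilon)\sqrt\beta\,t$,
$$\Pi(|\theta_i|>1\mid Y_i=y,\tau)\le2P(|\tau_0\xi|>1)\,e^{(|y|+1)^2/2}\le e^{-\epsilon(1-\epsilon)\beta L+o(L)}.$$
Each signal observation lies in this range with high probability. So on $\{\tau<\tau_0\}$, the fraction of signals with $|\theta_i|>1$ tends to zero in probability. On this event, $\mathcal L\ge(1-2\epsilon)^q\beta^{q/2}-o_{\mathbb P}(1)$.

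Combining the two cases and taking $\epsilon$ small proves the claim. ∎

### 5.2 The lower bound in Theorem 1

Theorem 2(a) gives the lower bound 1. It remains to obtain the lower bound
$$\kappa=\gamma\int_0^1x^{q-\gamma-1}dx\in(0,\infty].$$
We do this with very large signals.

If $\gamma\le2$, define $\tau_*$ by $nP(|\tau_*\xi|>t)=s$, and put $\lambda=1$. If $\gamma>2$, put $\tau_*^2=sL^2/n$ and $\lambda=0$. In both cases, regular variation gives, for fixed $y>0$,
$$v_2(\tau_*)=e^{-L+o(L)},\qquad \frac ns\,P(|x\tau_*\xi|>yt)\to\lambda(x/y)^\gamma.\tag{9}$$
By monotonicity, the convergence is uniform in $x\in(0,1]$. The function $F(x)=\gamma\log x-\lambda x^\gamma$ is strictly increasing on $(0,1]$. Fix $z\in(0,1)$.

**Step 1: large signals force $\tau>z\tau_*$.** Fix a small $\eta>0$. Put $\Lambda(\tau)=\prod_{i\notin S}\ell_\tau(Z_i)$ and
$$\mathcal N=\int_0^{z\tau_*}(\tau/\tau_*)^{\gamma s}\Lambda\,dH,\qquad\mathcal D=\int_{(1-\eta)\tau_*}^{\tau_*}(\tau/\tau_*)^{\gamma s}\Lambda\,dH.$$
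Let all signals equal $\mu$. For fixed $n$, (2) and dominated convergence give
$$\limsup_{\mu\to\infty}\mathbb P(\tau\le z\tau_*)\le E(1\wedge\mathcal N/\mathcal D).\tag{10}$$

*The numerator.* Let $J=\#\{i\notin S:|Z_i|>t\}$. Then $EJ=O(s/t)=o(s)$. By a change of measure,
$$E[e^{-J/\eta}\Lambda(\tau)]=\big\{1-(1-e^{-1/\eta})P(|\tau\xi+Z_0|>t)\big\}^{n-s}.$$
Also $P(|\tau\xi+Z_0|>t)\ge(1-o(1))P(|\tau\xi|>(1+\eta)t)$. So (9) and Markov's inequality give, with high probability,
$$\mathcal N\le H(0,\tau_*]\,e^{s(F(z)+O(\eta))}.\tag{11}$$

*The denominator.* Let $\tau\le\tau_*$. Define $\tilde\ell_\tau$ like $\ell_\tau$, but with $\pi_\tau$ conditioned on $|x|\le(1-\eta)t$. By (9),
$$\Lambda(\tau)\ge e^{-s(\lambda+O(\eta))}e^{W_\tau},\qquad W_\tau=\sum_{i\notin S}\log\tilde\ell_\tau(Z_i).$$
We have
$$\big\|\cosh(xZ_0)e^{-x^2/2}-1\big\|_{L^{1+\eta}}\le2(1\wedge x^2)e^{\eta x^2/2}.$$
For $|x|\le1$, this holds because the $L^2$ norm is $(\cosh(x^2)-1)^{1/2}$. For $|x|>1$, use $\|e^{xZ_0-x^2/2}\|_{L^{1+\eta}}=e^{\eta x^2/2}$.

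Now $\tilde\ell_\tau\ge1/2$ and $E\tilde\ell_\tau(Z_0)=1$. Also $x-1-\log x\le C|x-1|^{1+\eta}$ for $x\ge1/2$. Minkowski's inequality therefore gives
$$-E\log\tilde\ell_\tau(Z_0)\le C\,E|\tilde\ell_\tau(Z_0)-1|^{1+\eta}\le C\big\{v_2(\tau_*)e^{\eta(1-\eta)^2L}\big\}^{1+\eta}=o(s/n).$$
The last step uses $(1+\eta)\{1-\eta(1-\eta)^2\}>1$.

Since $Ee^{W_\tau}=1$, we have $E(W_\tau)_+\le1$. Thus $E|W_\tau|=o(s)$ uniformly in $\tau\le\tau_*$. Jensen's inequality in $\tau$ and Markov's inequality now give, with high probability,
$$\mathcal D\ge H[(1-\eta)\tau_*,\tau_*]\,e^{s(F(1)-O(\eta))}.\tag{12}$$

The ratio of the $H$-masses in (11) and (12) is bounded, and $F(z)<F(1)$. So $\mathcal N/\mathcal D\to0$ in probability when $\eta$ is small. By (10), we can choose $\mu=\mu_n$ so that $\mathbb P(\tau\le z\tau_*)\to0$.

**Step 2: the loss on the nulls.** By Step 1 and stochastic monotonicity in $\tau$, it suffices to bound this loss from below when $\tau$ is fixed at $\sigma=z\tau_*$. The null draws are then i.i.d., and by (1) their density is $\pi_\sigma(x)E[1/\ell_\sigma(x+Z_0)]$.

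By (3) and (9), $\ell_\sigma(y)\le1+o(1)$ for $|y|\le(1+z)t/2$. So this density is at least $(1-o(1))\pi_\sigma(x)$ for $|x|\le zt$. Consequently $V=\sum_{i\notin S}|\theta_i|^q1\{|\theta_i|\le zt\}$ satisfies
$$EV\ge(1-o(1))\,z^qn\,E[|\tau_*\xi|^q;|\tau_*\xi|\le t].$$

If $\gamma\le2$, put $u=t/\tau_*$. Then $2ug(u)\sim\gamma s/n$, and Fatou's lemma gives
$$\liminf\frac{EV}{st^q}\ge z^q\liminf\gamma\int_0^1x^q\frac{g(ux)}{g(u)}\,dx\ge z^q\kappa.$$
If $\gamma>2$, then $EV\ge cn\tau_*^2=csL^2$, so $EV/(st^q)\to\infty$.

Finally, $\operatorname{Var}V\le t^qEV$ and $s\to\infty$, so $V/EV\to1$ in probability. Letting $z\uparrow1$ completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2(b)

The lower bound is part (a). For the upper bound, enlarge $M\ge1$ so that $P(|\xi|\le M)\ge1/2$, and put $G(y)=(1+|y|)^{-\alpha}$. Under (Tail), for $\tau\le1$ and $d\ge1$,
$$\pi_\tau([y-M-1,y+M+1])\ge c\tau^\gamma G(y),\tag{13}$$
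$$\int e^{-(x-y)^2/d^2}\pi_\tau(x)\,dx\le Cd^{\alpha+1}G(y),\tag{14}$$
$$v_q(\tau)\le C\tau^r\log(e/\tau).\tag{15}$$
For (13) with $y\ge0$, integrate over $[y+M,y+M+1]$; negative $y$ is similar. For (14), each interval $[y+j,y+j+1]$ has mass at most $CG(y+j)\le C(1+|j|)^\alpha G(y)$, and we sum over $j\in\mathbb Z$. Bound (15) is direct integration.

**Signals.** Fix $\eta\in(0,1)$ and put
$$Q=\frac{1-\eta}2\sum_{i\in S}(Y_i-\theta_i)^2+\frac{nB}2.$$
Write $\mathbb E[e^Q\mid Y]$ as a ratio of prior integrals. Use the likelihood factor $e^{-(Y_i-\theta_i)^2/2}$ for signals and $e^{Z_i\theta_i-\theta_i^2/2}$ for nulls.

By (14), the numerator is at most $C^sW\prod_SG(Y_i)$, where
$$W=\int e^{nB/2}\prod_{i\notin S}\ell_\tau(Z_i)\,dH.$$
Since $P(B>x)\le e^{-nx}$ under the prior, $EW\le2$.

In the denominator, restrict to $B\in[s/n,2s/n]$ and $\|\theta_{S^c}\|_\infty\le1$. For these $B$, we have $\tau^\gamma=e^{-(\beta+o(1))L}$ and $nv_q(\tau)=o(s)$. So the restriction has prior probability at least $e^{-Cs}$, and the conditional prior law $\nu$ of $\theta_{S^c}$ satisfies $\int\|w\|^2d\nu(w)\le s$. By (13) and Jensen's inequality, the denominator is at least
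$$e^{-(\beta+o(1))sL}\,e^V\prod_SG(Y_i),\qquad V=\Big\langle Z_{S^c},\int w\,d\nu(w)\Big\rangle,\quad EV^2\le s.$$

The factors $G(Y_i)$ cancel, which is why no bound on the signals is needed. We obtain $\mathbb E\exp\{Q+V-(\beta+o(1))sL\}\le1$. Hence
$$Q\le(\beta+o(1))sL+R,\qquad\mathbb ER^2\le Cs.\tag{16}$$
By Hölder's inequality and (16),
$$\frac{\|\theta_S-\theta_S^*\|_q}{s^{1/q}t}\le\frac{\sqrt{2Q/(1-\eta)}+\|Z_S\|}{\sqrt{2sL}}\le\sqrt{\frac\beta{1-\eta}}+o_{L^2}(1).\tag{17}$$

**Nulls.** Bound (16) also gives $\mathbb EB^2\le C(sL/n)^2$. Its proof is unchanged if one null observation is deleted. So the same bound holds when $B$ is drawn from $\Pi(\cdot\mid Y_{-i})$.

By (15), and by splitting at $B=e^{-L/2}$,
$$v_q(\tau)\le CBe^{-\frac12(\log(1/B))^{2/3}}\le CBe^{-cL^{2/3}}+CB^2e^{L/2}.$$
Therefore, with a smaller $c>0$,
$$E\int(1\wedge|x|^q)\,\bar\pi_i(x)\,dx\le C(s/n)e^{-cL^{2/3}}.$$

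Since $\bar\pi_i[-M,M]\ge1/2$, we have $\bar\ell_i(y)\ge ce^{-M|y|}$. Also $|x|^qP(|x+Z_0|\le2t)\le Ct^q(1\wedge|x|^q)$. So (1) gives
$$\mathbb E[|\theta_i|^q;|Y_i|\le2t]\le Ce^{2Mt}t^q(s/n)e^{-cL^{2/3}}=o(s/n).$$

For the remaining values of $Y_i$, note that $\mathbb E[e^{(\theta_i-Y_i)^2/2}\mid Y]\le2e^{(|Y_i|+M)^2/2}$. By Jensen's inequality, $\mathbb E[|\theta_i|^q\mid Y]\le C(1+Y_i^2)$. Thus $\{|Y_i|>2t\}$ also contributes $o(s/n)$.

The total loss on the nulls has mean $o(s)$. Combine this with (17) and let $\eta\downarrow0$. ∎

**Remark.** With $B$ omitted, the same proof applies to a deterministic $\tau$ satisfying $\tau^r\le\psi(s/n)$ and $\tau^\gamma\ge(s/n)^c$. It gives the upper constant $c^{q/2}$. Song's hypotheses imply these two inequalities for some $c<1+\omega/2$. So both constants in [3, Theorem 2.1] can be replaced by any number greater than $\sqrt{2c}$.

## 7. Proof of Theorem 3

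Put $\beta'=(1+\omega)\beta$ and $G^*=\prod_SG(\theta_i^*)$. Write $\Delta=\theta-\theta^*$, $u=\Delta_S$ and $w=\Delta_{S^c}$. Let $\Pi_0$ be the prior. The likelihood ratio and the evidence are
$$\Lambda(u,w)=\exp\{\tfrac12\|Z\|^2-\tfrac12\|Z-X\Delta\|^2\},\qquad\mathcal D=\int\Lambda\,d\Pi_0.$$
Define
$$\mathcal C=\{B\le sL^2/n,\ \|u\|^2\le2(\beta'+1)sL\},\qquad\mathcal D_0=\int_{\mathcal C}\Lambda(u,0)\,d\Pi_0.$$
By (15) and $\omega_nL\gg\log L$, on $\mathcal C$ we have
$$nv_q(\tau)\le se^{-\omega_nL/2}.\tag{18}$$

**Step 1: the evidence.** The event
$$E_1=\big\{\|X_S\|_{\rm op}\le2,\ \ \|X_S^\top Z\|^2\le s\log L,\ \ \big|\|Z\|^2-m\big|\le\sqrt{m\log L}\big\}$$
has high probability and depends only on $(Z,X_S)$. Put $x_u=\|Z-X_Su\|^2/m$. On $E_1$, uniformly over $\mathcal C$,
$$x_u\to1,\qquad m(x_u-1)^2\le C\{\log L+(sL)^2/m\}\le C\zeta sL.\tag{19}$$

Restricting to $B\in[s/n,2s/n]$ and $\|u\|_\infty\le M+1$, and using (13), gives $\mathcal D_0\ge G^*e^{-(\beta'+o(1))sL}$ on $E_1$.

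Define a probability measure $\nu$ as follows. Draw $(B,u)$ from $1_{\mathcal C}\Lambda(u,0)\,d\Pi_0/\mathcal D_0$. Then draw $w$ from its prior given $B$, conditioned on $\|w\|_\infty\le1$. By (18), this conditioning event has probability at least $e^{-s}$, and $\int\|w\|^2d\nu\le s$. Jensen's inequality gives
$$\log\frac{\mathcal D}{\mathcal D_0}\ge-s+\int\Big\{\langle Z-X_Su,X_{S^c}w\rangle-\tfrac12\|X_{S^c}w\|^2\Big\}d\nu.$$
The measure $\nu$ does not depend on $X_{S^c}$. So on $E_1$, the absolute value of the integral has conditional mean at most $Cs$ given $(Z,X_S)$. Hence, with high probability,
$$\mathcal D\ge\mathcal D_0e^{-s\log L}\ge G^*e^{-(\beta'+o(1))sL}.\tag{20}$$

**Step 2: the signals and the largest nulls.** Fix $\eta\in(0,1)$, and then a sufficiently small $\epsilon>0$. For $v\in\mathbb R^n$, put
$$a(v)=\max_{J\subset S^c,\ |J|\le\epsilon s}\|v_{S\cup J}\|.$$
Given $Z$, we have $X^\top Z\sim N(0,\|Z\|^2I/m)$. There are at most $e^{2\epsilon sL}$ sets $J$. By Gaussian concentration and a union bound, the event
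$$E_2=\big\{\big|\|Z\|^2/m-1\big|\le\epsilon,\ \ a(X^\top Z)\le5\sqrt{\epsilon sL}\big\}$$
has high probability.

Fix $\Delta$ with $a:=a(\Delta)\ge\sqrt{sL}$. By a change of measure, $E[\Lambda1_{E_2}]$ is the probability of $E_2$ when $Z$ is replaced by $\tilde Z=Z+X\Delta$. This vector has law $N(0,\sigma^2I)$, where $\sigma^2=1+\|\Delta\|^2/m$.

*Case $\sigma^2>1+2\epsilon$.* Put $y=(1+\epsilon)/\sigma^2$. The chi-square bound gives
$$P(\chi_m^2\le my)\le e^{-m(y-1-\log y)/2}\le e^{-cm\log(2+a^2/m)}.$$

*Case $\sigma^2\le1+2\epsilon$.* Choose a unit vector $v$, supported on a maximizing set $S\cup J$, with $\langle v,\Delta\rangle=a$. Given $\tilde Z$, the variable $\langle Xv,\tilde Z\rangle$ is normal with mean $a\|\tilde Z\|^2/(m\sigma^2)$ and variance at most $\|\tilde Z\|^2/m$. Under the first condition in $E_2$, the mean is at least $(1-3\epsilon)a$ and the variance is at most $1+\epsilon$. The second condition forces $\langle Xv,\tilde Z\rangle\le5\sqrt\epsilon\,a$.

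Together, the two cases give
$$E[\Lambda1_{E_2}]\le e^{-\varphi(a)},\qquad\varphi(a)=\min\big\{(1-O(\sqrt\epsilon))a^2/2,\ \ cm\log(2+a^2/m)\big\}.\tag{21}$$

For $R\ge\sqrt{sL}$, (14) with $d=R/\sqrt s$ gives
$$\Pi_0(\|u\|\le R\mid B)\le G^*(CR/\sqrt s)^{(\alpha+1)s}.\tag{22}$$
Moreover, $s\log(CR/\sqrt s)=o(\varphi(R))$ uniformly in $R\ge\sqrt{sL}$. For the first branch of $\varphi$, this follows from $L\to\infty$. For the second, use $\log(R^2/s)\le\log(m/s)+\log(2+R^2/m)$ and $s=o(m)$.

Let $R_j=2^j\sqrt{2(\beta'+\eta)sL}$. The preceding estimate also gives $j=o(\varphi(R_j))$ uniformly in $j\ge0$. Summing (21) and (22) over the shells $R_j<a(\Delta)\le R_{j+1}$ yields
$$E\Big[1_{E_2}\int_{a(\Delta)>R_0}\Lambda\,d\Pi_0\Big]\le G^*\sum_{j\ge0}e^{-j}e^{-(1-o(1))\varphi(R_j)}\le G^*e^{-(\beta'+\eta/2)sL}.$$
By (20), $\mathbb P(a(\Delta)>R_0)\to0$.

Next, by (22), the event $\{\|u\|\le R_0,\ B>sL^2/n\}$ has prior mass at most $G^*e^{o(sL)-sL^2}$. Since $E\Lambda=1$, (20) shows that its posterior probability vanishes. Hence $\mathbb P(\mathcal C)\to1$.

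**Step 3: the remaining nulls.** Let
$$\mathcal F=\Big\{\sum_{i\notin S}1\wedge|w_i|^q>\epsilon s\Big\}.$$
By (18) and Chernoff's inequality, for $B\le sL^2/n$,
$$\Pi_0(\mathcal F\mid B)\le\Big(\frac{e\,nv_q(\tau)}{\epsilon s}\Big)^{\epsilon s}\le e^{-\epsilon\omega_nsL/3}.$$

Put $y=(1+\|w\|^2/m)^{-1}$. Integrating out $X_{S^c}$ and then maximizing over $y>0$ gives
$$\frac{E[\Lambda(u,w)\mid Z,X_S]}{\Lambda(u,0)}=y^{m/2}e^{mx_u(1-y)/2}\le e^{m(x_u-1-\log x_u)/2}.$$
By (19), the right side is at most $e^{C\zeta sL}$ on $E_1$ and $\mathcal C$. So on $E_1$,
$$E\Big[\int_{\mathcal C\cap\mathcal F}\Lambda\,d\Pi_0\ \Big|\ Z,X_S\Big]\le\mathcal D_0\,e^{(C\zeta-\epsilon\omega_n/3)sL}.$$
Compare this with the first inequality in (20). Since $s\log L\le\zeta sL$ and $\omega_n\gg\zeta$, we get $\mathbb P(\mathcal C\cap\mathcal F)\to0$. Hence $\mathbb P(\mathcal F)\to0$.

Outside $\mathcal F$, at most $\epsilon s$ nulls exceed 1 in absolute value, and the other nulls contribute at most $\epsilon s$ to the loss. Hölder's inequality therefore gives, with $\mathbb P$-probability tending to one,
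$$\|\Delta\|_q^q\le\{(1+\epsilon)s\}^{1-q/2}R_0^q+\epsilon s.$$
Thus $\mathcal L\le(1+\epsilon)^{1-q/2}(\beta'+\eta)^{q/2}+o(1)$. Since $\eta$ and $\epsilon$ can be arbitrarily small, the theorem follows. ∎
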